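\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PM}{\textsc{\#Perfect Matching}}
\newcommand{\pga}{\mathsf{p}_{\texttt{-ga}}}
\newcommand{\pmw}{\mathsf{pm}}
\newcommand{\tor}[2]{#1\langle #2\rangle}

\title{Killing a Vortex Without a Nest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Thilikos and Wiederrecht proved that the structure theorem for $H$-minor-free graphs holds without vortices exactly when $H$ is a minor of a shallow vortex grid. They deduced a complexity dichotomy for counting perfect matchings in minor-closed classes. We give a short proof of both results, with bounds at least as good as the original ones. From the theory of graph minors we use only the basic Local Structure Theorem and the Two Paths Theorem. One breadth-first forest replaces the nests and their tightening, and a short lemma on three paths replaces the Unique Linkage Theorem. The counting algorithm is a divide-and-conquer procedure with a single gadget, and needs no algorithmic version of the structure theorem.
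\end{abstract}

\section{Introduction}

The input of \PM\ is a graph, and the output is the number of its perfect matchings. For a finite set of graphs $\mathcal F$, let \PM$(\mathcal F)$ be its restriction to graphs with no minor in $\mathcal F$. Thilikos and Wiederrecht \cite{TW} determined the complexity of this problem for every $\mathcal F$, by finding out when vortices can be dropped from the Graph Minors Structure Theorem. This paper gives a simpler proof of their result.

\subsection{Some history}

Counting perfect matchings is $\#\mathsf P$-complete in general \cite{Val79}. It takes polynomial time on planar graphs \cite{Kas}, on graphs of bounded Euler genus \cite{GL,Tes}, and on graphs that exclude $K_5$ \cite{STW} or any other single-crossing graph \cite{Cur} as a minor. Curticapean and Xia \cite{CX} showed that one vortex in a planar graph already makes it hard. The theorem of \cite{TW} says that, in minor-closed classes, their construction is the only source of hardness.

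The proof in \cite{TW} starts from a strengthened structure theorem, in which every vortex is surrounded by a \emph{nest} of concentric cycles. It tightens each nest and searches the vortex for many consecutive crosses. It then reroutes these crosses with the Unique Linkage Theorem and a bramble argument, and makes the cycles orthogonal to them. Later work invokes or adapts this argument \cite{Apr,GSW,TW26}. We know of no different proof.

\subsection{The main result}

\begin{definition}[Shallow vortex grids]
Take the grid with $t$ rows and $4t$ columns, and let $u_1,\dots,u_{4t}$ be its first row. Adding the \emph{crossing edges} $u_{4i-3}u_{4i-1}$ and $u_{4i-2}u_{4i}$, for $1\le i\le t$, gives the \emph{sliced shallow vortex grid} $\Gamma_t$ (the name is from \cite{Apr}). Closing each row of $\Gamma_t$ into a cycle by one more edge gives the \emph{shallow vortex grid} $\mathscr S_t$. The class of all minors of the graphs $\mathscr S_t$ is denoted by $\mathcal S$.
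\end{definition}

The next three theorems are due to \cite{TW}. We prove them without using any result of that paper.

\begin{theorem}\label{dichotomy}
If a finite set of graphs $\mathcal F$ has a member in $\mathcal S$, then \PM$(\mathcal F)$ has a polynomial-time algorithm. If it has none, the problem is $\#\mathsf P$-complete.
\end{theorem}

Let $\pga(G)$ be the least $k$ such that $G$ has a tree decomposition in which every torso has Euler genus at most $k$ after the deletion of an \emph{apex set} of at most $k$ vertices. Let $\mathsf p(G)$ be the largest $t$ such that $\mathscr S_t$ is a minor of $G$, or $0$ if there is none.

\begin{theorem}\label{equivalence}
Each of the parameters $\mathsf p$ and $\pga$ is bounded by a function of the other.
\end{theorem}

The substantial direction is the following structure theorem.

\begin{theorem}\label{structure}
There is a function $\alpha(p)=2^{\mathsf{poly}(p)}$ with the following property. If $H\in\mathcal S$ has $p$ vertices, then every $H$-minor-free graph has a tree decomposition of adhesion at most $\alpha(p)$ in which every torso has Euler genus at most $p(p+1)$ after the deletion of at most $\alpha(p)$ vertices.
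\end{theorem}

\subsection{Our approach}

We keep the basic alternative of \cite{TW}. A greedy sweep along a vortex finds either many consecutive crosses, or a few vertices whose deletion lets the Two Paths Theorem flatten the vortex. We change the place where the sweep is performed.

\begin{enumerate}
\item We grow a breadth-first forest of height $O(t)$ from all vortices at once, and sweep along the boundary of one unexplored face. By Euler's formula, all but a few edges of this boundary cut off disks. So we never change the surface, separate the vortices from each other, or look for a wall.
\item The branches of the forest are short separators that cut the explored zone into \emph{sectors}. The levels of the search give the rows of the grid, and each row meets each separating branch once. We take every vertical edge of the grid from a sector of its own, so nothing has to be made orthogonal.
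\item A cross may wind through all rows of its sector. Lemma~\ref{sideways} trades it for a cross that disturbs only three rows.
\end{enumerate}

Several ingredients are borrowed. Pairing a breadth-first tree with a dual tree goes back to Lipton and Tarjan \cite{LT}; see \cite{Epp} for surfaces. Lemma~\ref{sideways} is in the spirit of the rerouting lemmas of \cite{GM9,KTW}. The passage from local to global structure is the standard one \cite{GM10,DKMW}. Matchgates are due to Valiant \cite{Val08}, and were used at small separators in \cite{STW,Cur,TW}.

Section~\ref{prelim} states the structural results that we quote. Section~\ref{comb} proves Theorems~\ref{structure} and~\ref{equivalence}, and Section~\ref{algo} proves Theorem~\ref{dichotomy}.

\section{Definitions and preliminary results}\label{prelim}

Surfaces are connected and have no boundary. Drawings have no crossings unless we say otherwise, and auxiliary drawn graphs may have parallel edges.

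\subsection{Flaps and cores}

For $U\subseteq V(G)$, the \emph{flaps} of $U$ are the components of $G-U$. The \emph{torso} $\tor GU$ is obtained from $G[U]$ by making the neighborhood of each flap a clique. If a path has its ends in $U$, then its vertices in $U$ form a path of the torso, called its \emph{trace}. For $Y\subseteq U$, the components of $G-Y$ that meet $U$ correspond to the components of $\tor GU-Y$, and have the same neighbors in $Y$.

\begin{observation}\label{lift}
If every flap of $U$ has at most three neighbors, then every triangle-free minor of $\tor GU$ is a minor of $G$.
\end{observation}

\begin{proof}
A minimal model of the minor is triangle-free. So it uses at most two edges on the neighborhood of any flap, and these have a common end. Contract the flap into that end.
\end{proof}

\begin{definition}[Core]
Let $\Sigma$ be a surface. A set $U\subseteq V(G)$, possibly empty, is a \emph{$\Sigma$-core} of $G$ if its flaps can be grouped into \emph{cells} so that each cell has at most three neighbors, and the \emph{quotient}, obtained by identifying each cell to one vertex, can be drawn in $\Sigma$.
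\end{definition}

In the quotient, edges and paths between the neighbors of a cell can be drawn alongside its star. Hence the torso of a $\Sigma$-core can be drawn in $\Sigma$. For the same reason, we may always take the cells to be the classes of flaps with equal neighborhoods.

\subsection{Two theorems from Graph Minors}

\paragraph{The Two Paths Theorem.}
A \emph{society} $(G,\Omega)$ is a graph with a cyclically ordered set $\Omega$ of vertices. A \emph{cross} is a pair of disjoint paths whose four ends lie in $\Omega$ and alternate, and whose inner vertices avoid $\Omega$.

\begin{proposition}[\cite{Sey,Tho,GM9}]\label{twopaths}
If $(G,\Omega)$ has no cross, then there is a set $U\supseteq\Omega$ such that every flap of $U$ has at most three neighbors, and $\tor GU$ has a drawing in a closed disk that meets the boundary exactly in $\Omega$, in the given order.
\end{proposition}

We always take $U$ minimal. Then every triangle of the drawing bounds a face, since any vertices inside it could be removed from $U$.

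\paragraph{The Local Structure Theorem.}
A \emph{tangle of order $\theta$} in $G$ contains exactly one orientation $(C,C')$ of each separation of order less than $\theta$, in such a way that no three of the graphs $G[C]$ cover $G$.

\begin{definition}[$\Sigma$-decomposition]
A \emph{$\Sigma$-decomposition} of $G$ is a drawing of $G$ in $\Sigma$, with crossings, together with a family of closed disks. The boundaries of the disks meet the drawing only in vertices, two disks meet only in vertices on their boundaries, and every edge lies in a disk. The vertices interior to no disk are the \emph{nodes}. The subgraph drawn in one disk is a \emph{piece}, and a piece with at least four nodes is a \emph{vortex}.
\end{definition}

The following is \cite[(3.1)]{GM16}, with the bounds of \cite[Section 16]{KTW}. Bounded depth of the vortices is expressed in (a) by means of \cite[(8.1)]{GM9}.

\begin{proposition}\label{lst}
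There is a function $\lambda(p)=2^{\mathsf{poly}(p)}$ with the following property. Let $G$ be $K_p$-minor-free and let $\mathcal T$ be a tangle in $G$ of order at least $\lambda(p)$. Then there are a set $A$ of at most $\lambda(p)$ vertices, a surface $\Sigma$ of Euler genus at most $p(p+1)$, and a $\Sigma$-decomposition of $G-A$ with at most $2p^2$ vortices, such that
\begin{enumerate}[label=(\alph*)]
\item every vortex, with nodes $w_1,\dots,w_m$ in cyclic order, has a path decomposition $(B_1,\dots,B_m)$ with $w_i\in B_i$ and $|B_{i-1}\cap B_i|\le\lambda(p)$;
\item if $(C,C')\in\mathcal T$ and $A\subseteq C\cap C'$, then no piece contains $C'\setminus A$.
\end{enumerate}
\end{proposition}

\section{Combinatorial results}\label{comb}

Given $Z\subseteq V(G)$, call a subgraph \emph{light} if it contains at most $|Z|/2$ vertices of $Z$, and \emph{heavy} otherwise. A set $Y$ is \emph{balanced} if all components of $G-Y$ are light. The central result of this section is the following local form of Theorem~\ref{structure}.

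\begin{theorem}\label{local}
For all $p,t\ge1$ there is an integer $a=O(p^4t^3\lambda(p))$ with the following property. Let $G$ have neither $K_p$ nor $\Gamma_t$ as a minor, and let $Z\subseteq V(G)$. Then there are a set $A$ of at most $a$ vertices, a surface $\Sigma$ of Euler genus at most $p(p+1)$, and a $\Sigma$-core of $G-A$ whose flaps are all light.
\end{theorem}

\subsection{Turning a cross sideways}

\begin{lemma}\label{sideways}
Let $J=J_0\cup J_1$, where $J_0$ is drawn in a rectangle and $J_1$ meets $J_0$ only in vertices on the bottom side. Let $P_1,P_2,P_3$ be disjoint paths of $J_0$, numbered upwards, that avoid the top and the bottom. Suppose that $P_j$ joins a vertex $\ell_j$ of the left side to a vertex $r_j$ of the right side through the interior of the rectangle. Let $J^-$ consist of $J_1$ and the part of $J_0$ on or below $P_3$.

If $J$ has two disjoint paths $Q_1,Q_2$ whose ends alternate on the top side, then the society $(J^-,(\ell_1,\ell_2,\ell_3,r_3,r_2,r_1))$ has a cross.
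\end{lemma}

\begin{proof}
Suppose not, and let $U\subseteq V(J^-)$ be given by Proposition~\ref{twopaths}. A flap that meets $P_j$ has two neighbors on $P_j$, so no flap meets two of the three paths. A flap that meets $P_2$ therefore lies strictly between $P_1$ and $P_3$. Replace each such flap by a clique on its neighborhood, and shortcut $P_2,Q_1,Q_2$ through these cliques. The cliques can be drawn, by contracting the flap and following the resulting star. So the hypotheses still hold, and $\tor{J^-}U$ is unchanged. We may thus assume that $V(P_2)\subseteq U$.

Cut $Q_1$ and $Q_2$ at their vertices on $P_2$, and consider the segments that run below $P_2$, where $J_1$ counts as below. Two of these segments, $Q$ and $Q'$, have alternating ends on $P_2$. Otherwise we could redraw all of them without crossings, and obtain a drawing of $Q_1\cup Q_2$ in the rectangle.

The segment $Q$ meets $P_1$. If it did not, then $Q$ and a subpath of $P_2$ would bound a disk above $P_1$, which $Q'$ enters and cannot leave. So the interior of $Q$ is connected to $\ell_1$ in $J^--P_2$. This interior is not contained in a flap, because that flap would have two neighbors on $P_1$ and two on $P_2$. Hence the trace of $Q$ has inner vertices, and they lie in the component of $\tor{J^-}U-P_2$ that contains $\ell_1$. The same holds for $Q'$.

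In the drawing of $\tor{J^-}U$, the path $P_2$ cuts the disk in two, and both traces lie on the side of $\ell_1$. They are disjoint and have alternating ends, a contradiction.
\end{proof}

\subsection{Removing the vortices}

\begin{proof}[Proof of Theorem~\ref{local}]
Put $\lambda=\lambda(p)$, $s=t+5$, and $q=t(6t+13)$.

\medskip\noindent\textbf{Step 1: The surface.}
If some set of at most $9\lambda+3$ vertices is balanced, take it as $A$, with the empty core. Otherwise, orient every separation of order at most $3\lambda+1$ towards the heavy component left by its separator. This is a tangle: deleting three such separators still leaves a heavy component, and it avoids all three small sides.

Proposition~\ref{lst} gives a set $A_0$ and a $\Sigma$-decomposition of $G-A_0$. Let $g$ be the Euler genus of $\Sigma$, and $b$ the number of vortices. Property (b) implies:
\begin{enumerate}[label=(\arabic*),series=facts]
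\item\label{f:piece} If $Y$ is a set of at most $2\lambda+1$ vertices of a piece, then every component of $G-A_0-Y$ contained in that piece is light.
\end{enumerate}
Let $V_1$ consist of the nodes and all vertices of the vortices, and let $G_1=\tor{(G-A_0)}{V_1}$. We call the flaps of $V_1$ \emph{old}. They have at most three neighbors each, and are light by \ref{f:piece}. If $b=0$, then $V_1$ is the required core, so let $b\ge1$.

The graph $G_1$ is the union of the vortices and a graph $G_0$ on the nodes, which we draw without crossings in the disks of the other pieces. The neighbors of an old flap form a clique drawn in its disk. If this clique is a triangle, it bounds a face.

\medskip\noindent\textbf{Step 2: The forest.}
In the disk of each vortex draw a wheel, with its \emph{rim} $w_1\dots w_m$ along the boundary and a new vertex as its \emph{hub}. We say that the face of the wheel at $w_iw_{i+1}$ \emph{carries} $B_i$, where $w_{m+1}=w_1$. For $i\ge2$, the spoke at $w_i$ \emph{carries} $B_{i-1}\cap B_i$. Choose one face of each wheel and call it a \emph{seam}. Let $T_0$ be the union of $G_0$ and the wheels.

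The hubs have \emph{level} $0$. Inductively, a vertex that has no level yet gets level $j+1$ if it shares a face of $T_0$ with a vertex of level $j$. Thus level $1$ consists of the nodes of the vortices, and levels on a common face differ by at most one.

In each face of $T_0$, join one vertex of least level to all vertices of higher level on that face to which it is not yet adjacent. Then use further edges to cut every face that is not a disk with at most four sides into such disks. No loops are needed for this, since a disk with five or more sides has a diagonal with distinct ends. Call the result $T$. Triangular faces of $T_0$ remain faces of $T$.

Let $T'$ be the subgraph of $T$ induced by the levels $0,\dots,s$. For each vertex of $T'$ other than a hub, choose an edge to the previous level. These edges form a spanning forest $F$ of $T'$, with one hub in each tree. Let $\rho_v$ be the path in $F$ from $v$ to its hub. Let $S(v)\subseteq V_1$ consist of the vertices of $\rho_v$ other than the hub, together with the sets carried by the spokes at its vertex of level $1$. Then $|S(v)|\le s+b\lambda$.

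For $x\in V_1$, let $\Phi(x)$ be the set of faces of $T'$ that have $x$ in their closure or carry a set containing $x$. If $xy\in E(G_1)$, then $\Phi(x)\cap\Phi(y)\neq\emptyset$. For a subgraph $K$ put $\Phi(K)=\bigcup_{x\in V(K)}\Phi(x)$. For a set $\mathcal R$ of faces of $T'$, let $\partial\mathcal R$ be the set of edges with exactly one side in $\mathcal R$.
\begin{enumerate}[resume*=facts]
\item\label{f:sep} If $\Phi(x)$ has faces both in $\mathcal R$ and outside it, then $x$ is an end of an edge in $\partial\mathcal R$ or is carried by a spoke in $\partial\mathcal R$. Moreover, $\partial\mathcal R$ is the sum, modulo $2$, of $\rho_u+uv+\rho_v$ over the edges $uv\in\partial\mathcal R\setminus E(F)$.
\end{enumerate}
The first statement holds because the bags of a vortex that contain $x$ are consecutive, and the face carrying $B_i$ is incident with $w_i\in B_i$. For the second, the two edge sets differ by a subgraph of $F$ in which only hubs can have odd degree. Such a subgraph has no edges.

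Let $D$ be the dual graph of $T'$, with the edges dual to $F$ removed. We identify its edges with those of $T'-E(F)$. Since $F$ is a forest, $D$ is connected. Let $\nu$ be its cycle rank, and let $\nu'$ be the number of faces of $T'$ that are not disks. Euler's formula $|V(T')|-|E(T')|+\sum_f\chi(f)=2-g$ gives $\nu=g+b-1-\sum_f(1-\chi(f))$. Hence
\[
\nu+\nu'\le g+b-1 .
\]

\medskip\noindent\textbf{Step 3: A central face.}
Charge each $z\in Z\cap V_1$ to a face in $\Phi(z)$. If $z\in Z$ lies in an old flap, charge it to a face that belongs to $\Phi(x)$ for all neighbors $x$ of that flap. Call a set of faces \emph{light} if it receives at most $|Z|/2$ charges. For $Y\subseteq V_1$, each component of $G-A_0-Y$ is an old flap or corresponds to a component $K$ of $G_1-Y$. In the latter case it is light whenever $\Phi(K)$ is.

Delete a set $E_0$ of $\nu$ edges from $D$ to obtain a spanning tree. A weighted centroid of this tree is a face $R$ such that all components of $D-E_0-R$ are light.

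We shall \emph{mark} some vertices of $T'$, beginning with the ends of the edges in $E_0$. Let $X$ always denote the union of the sets $S(v)$ over the marked vertices $v$. In the end we take $A=A_0\cup X$. A \emph{region} is a component of the graph obtained from $D$ by removing the edges whose ends in $T'$ are both marked. By \ref{f:sep}:
\begin{enumerate}[resume*=facts]
\item\label{f:region} For every component $K$ of $G_1-X$, the set $\Phi(K)$ lies in one region. All regions that do not contain $R$ are light.
\end{enumerate}

Suppose first that $R$ is a face of $T$. Mark its at most four vertices, so that $\{R\}$ is a region. If $\Phi(K)=\{R\}$, then $K$ has no node, and lies in the bag $B_i$ carried by $R$ and in no other. So it is light, by \ref{f:piece} with $Y=(B_i\cap(B_{i-1}\cup B_{i+1}))\cup\{w_i\}$, where $B_0=B_{m+1}=\emptyset$. Thus $A_0\cup X$ is balanced, and the empty core will do.

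We may therefore assume that every face of $T$ within $R$ has a vertex of level greater than $s$. Call the vertices and edges of $T'$ incident with $R$ its \emph{shore}. All shore vertices have level $s$, so they are leaves of $F$ and no shore edge is in $F$. Each shore vertex is an end of at least two shore edges, since its edge in $F$ is not incident with $R$.

A shore edge is \emph{plain} if it is a bridge of $D$, and the part of $D$ beyond it, seen from $R$, is a tree whose faces are all disks and not seams. At most $2\nu+\nu'+b$ shore edges are not plain. Indeed, a loop of $D$ at $R$ contributes $1$ to $\nu$, and a component of $D-R$ attached by $k\ge2$ edges contributes at least $k-1$. A component attached by one edge that is not plain contains a cycle, a face that is not a disk, or a seam. Mark the ends of all shore edges that are not plain.

Walk around each tree of $F$, staying close to it, starting and ending in the seam at its hub. This orders the shore vertices of the tree linearly. The faces beyond a plain edge $e$ are glued along a tree, so they form a polygon. One side of the polygon is $e$, and the rest of its boundary is a stretch of one of the walks, avoiding $R$ and the seam. Therefore $e$ joins two consecutive shore vertices, and the faces beyond $e$ fill a closed disk $\Delta_e$ bounded by the cycle of $F+e$. Distinct plain edges have disjoint stretches. So the plain edges form disjoint paths, along which the disks $\Delta_e$ lie side by side. An unmarked shore vertex is an inner vertex of such a path, and all faces at it other than $R$ lie in its two disks.

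A \emph{run} is a maximal path of plain edges with no marked inner vertex. Its ends are marked, so there are no more runs than marked vertices. Let $v_0\dots v_m$ be a run and let $0\le i<j\le m$. The disks of the edges of $v_i\dots v_j$ form a closed disk $\Delta(i,j)$, bounded by this path and the $v_i$--$v_j$ path of $F$. The \emph{sector} $J(i,j)$ is the subgraph of $G_1-S(v_i)-S(v_j)$ induced by the vertices $x$ for which $\Phi(x)$ has a face in $\Delta(i,j)$. We regard it as a society on its \emph{top vertices} $v_{i+1},\dots,v_{j-1}$. By \ref{f:sep}:
\begin{enumerate}[resume*=facts]
\item\label{f:sector} If a vertex $x$ of $J(i,j)$ is not a top vertex, then all of $\Phi(x)$ lies in $\Delta(i,j)$.
\end{enumerate}

Each $\Delta_e$ is light, being a component of $D-E_0-R$. At most one run has a disk that is not light. If there is one, split it by marking both ends of an edge at its weighted median. Now the disks of all runs are light, and we have marked at most $2\nu+2(2\nu+\nu'+b)+2\le6g+8b$ vertices.

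\medskip\noindent\textbf{Step 4: Few consecutive crosses.}
We claim that no run has indices $i_0<\dots<i_q$ such that all $q$ sectors $J(i_{k-1},i_k)$ have a cross.

Suppose otherwise, and consider one of these sectors. Its part of $G_0$ is drawn in its disk, so its cross uses an edge of a vortex. By \ref{f:sector}, the disk contains a face of a wheel. It contains no seam, so the hub lies on its boundary. Removing the faces of the wheel leaves a rectangle. Its bottom lies on the rim, its top is part of the run, and its left and right sides are paths of $F$ with one vertex of each level $1,\dots,s$. We find three things there.

\emph{Rows.} Fix $j$ with $2\le j\le s-1$. Call a face of $T$ \emph{low} if the face of $T_0$ containing it has a vertex of level less than $j$. In the rectangle, the faces along the bottom are low and those along the top are not. So the edges that separate low faces from the others contain a path from left to right. Each of these edges belongs to $T_0$ and has both ends of level $j$, so it belongs to $G_0$. We obtain $t+3$ disjoint paths $P_1,\dots,P_{t+3}$ of $G_0$, numbered upwards, each joining the two side vertices of its level.

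\emph{Rungs.} The cross contains a path of $G_0$ from the top to the bottom. For each $j\le t+2$, this path has a subpath from $P_j$ to $P_{j+1}$ whose interior avoids all rows. We call it the $j$th rung.

\emph{A sideways cross.} Lemma~\ref{sideways} gives a cross on the ends $(\ell_1,\ell_2,\ell_3,r_3,r_2,r_1)$ of $P_1,P_2,P_3$ that avoids $P_4,\dots,P_{t+3}$.

Apart from the ends of the rows, all of these lie in the sector. By \ref{f:sector} the $q$ sectors are disjoint, so their rows concatenate to $t+3$ disjoint paths. Any $t+2$ consecutive sectors yield a column of a grid minor on these rows: take the $j$th rung from the $j$th sector, and contract the interior of each row's passage through these sectors to one vertex.

Divide the $q$ sectors into $t$ blocks of $6(t+2)+1$ consecutive sectors. Use each block for three columns, then one sideways cross, then three more columns. For $j=1,2,3$, lead $\ell_j$ to the left along row $j$ as far as the $j$th column of the block, and then up to row $4$. Treat $r_1,r_2,r_3$ symmetrically. These six paths are disjoint, and reach row $4$ in the order $\ell_1,\ell_2,\ell_3,r_3,r_2,r_1$. So the cross extends to a cross on four of the six columns in row $4$.

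Keeping these four columns of each block, and the rows $4,\dots,t+3$, we find $\Gamma_t$ with its crossing edges subdivided as a minor of $G_1$. This graph is triangle-free, so by Observation~\ref{lift} it is a minor of $G$. This contradiction proves the claim.

\medskip\noindent\textbf{Step 5: Flattening.}
In each run put $i_0=0$. As long as possible, let $i_k>i_{k-1}$ be the least index such that $J(i_{k-1},i_k)$ has a cross. By Step 4 this happens fewer than $q$ times. Mark all the vertices $v_{i_k-1}$ and $v_{i_k}$. The runs are thereby split into shorter ones, and the sector spanned by each new run has no cross. (The sector of a single edge has no top vertices.) Moreover,
\[
|A_0\cup X|\le\lambda+2q(6g+8b)(s+b\lambda)=O(p^4t^3\lambda).
\]

For the sector $J$ of each run, apply Proposition~\ref{twopaths} to $J-X$, obtaining a set $U_J$. Let $U$ consist of the sets $U_J$ and the nodes inside $R$. We show that $U$ is a $\Sigma$-core of $G-A_0-X$ with light flaps.

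Let $K$ be a component of $G_1-X-U$. Every shore vertex lies in $X\cup U$, so $R\notin\Phi(K)$. If $K$ meets the sector $J$ of a run, then by \ref{f:sector} it is a flap of $U_J$, it has no other neighbors in $U$, and $\Phi(K)$ lies in the light disk of the run. Otherwise $\Phi(K)$ avoids $R$ and all disks $\Delta_e$. These faces together form a union of regions. So, by \ref{f:region}, $K$ has no neighbor in $U$ and $\Phi(K)$ is light. Since old flaps are light too, all flaps of $U$ in $G-A_0-X$ are light.

Keep the part of $G_0[U]$ that is drawn in the closure of $R$, erase everything else, and draw each torso $\tor{(J-X)}{U_J}$ in the disk of its run. Vertices of $U$ whose sets $\Phi$ share a face other than $R$ lie in a common sector. Hence every edge of $G_1[U]$ has been drawn. The neighborhood of each flap of $U$ is a clique of this drawing with at most three vertices. If it is a triangle, then it bounds a face of $T$ within $R$, or it lies in one of the torsos and bounds a face there. We can therefore add one vertex for each distinct neighborhood, and $U$ is a $\Sigma$-core.
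\end{proof}

\subsection{Excluding a member of $\mathcal S$}

To apply Theorem~\ref{local} we must bound $t$ in terms of $|V(H)|$. An \emph{outer drawing} is a drawing in the plane with finitely many crossings, each between two arcs, all of which lie on the boundary of the unbounded face. Clearly $\mathscr S_t$ has an outer drawing.

We use the following fact \cite{RT,TT}. Let $z$ be an outer vertex of a plane triangulation with $N$ vertices. Then the triangulation can be laid out in an $O(N)\times O(N)$ grid, respecting its embedding, so that the vertices are disjoint horizontal segments, the edges are vertical segments whose interiors meet nothing else, and $z$ is lowest.

\begin{lemma}\label{outer}
If a graph $H$ with $p$ vertices is a minor of a graph that has an outer drawing, then $H$ is a minor of $\Gamma_t$ for some $t=O(p^4)$.
\end{lemma}

\begin{proof}
A minimal model of $H$ is a subdivision of a simple graph $H'$ with $O(p^2)$ vertices and edges that has $H$ as a minor. Choose an outer drawing of $H'$ with the fewest crossings. If an edge crossed itself, we could erase the loop. If two edges crossed twice, we could exchange their arcs between the two crossings and pull them apart there. Both operations only merge faces, so they keep the drawing outer. Hence there are $O(p^4)$ crossings.

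Place a new vertex $z$ in the unbounded face. Around each crossing put new vertices $x_1,\dots,x_4$ on its four arms, in cyclic order, with the unbounded face between $x_4$ and $x_1$. Erase the edges $x_1x_3$ and $x_2x_4$, and join $z$ to $x_1,\dots,x_4$ by a bundle of four consecutive edges. Triangulate the resulting plane graph, and choose an outer face at $z$ that does not split a bundle.

Lay this graph out in a grid with $z$ in the second row, stretch it horizontally by a factor of $8$, and erase the segment of $z$. Each bundle ends in columns $c_1<c_2<c_3<c_4$, and there is an $i$ with $c_2<4i-3$ and $4i<c_3$. Lead the two middle edges along the second row and down to $u_{4i-2}$ and $u_{4i-1}$. Lead the two others down and along the first row to $u_{4i-3}$ and $u_{4i}$. The crossing edges of $\Gamma_t$ now restore $x_1x_3$ and $x_2x_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
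By Lemma~\ref{outer}, an $H$-minor-free graph $G$ excludes $K_p$ and $\Gamma_t$, where $t=O(p^4)$. Take $a$ from Theorem~\ref{local} and put $\alpha(p)=3a+8$. We show by induction on $|V(G)|$ that, for every set $Z$ of at most $2a+8$ vertices, there is a decomposition as required in which $Z$ lies in the apex set of the root.

If $|V(G)|\le2a+8$, one bag suffices. Otherwise enlarge $Z$ to size $2a+8$, and take $A$ and a core $U$ from Theorem~\ref{local}. The root bag is $A\cup U\cup Z$, with apex set $A\cup Z$. For a flap $K$, the graph $G_K=G[V(K)\cup N_G(K)]$ meets this bag in $Z_K=N_G(K)\cup(Z\cap V(K))$, and
\[
|Z_K|\le(a+3)+(a+4)<|Z|.
\]
In particular, $G_K$ is smaller than $G$. Apply induction to $(G_K,Z_K)$, and attach the root of its decomposition to ours. The new torso edges at that child lie within its apex set. The torso at our root, minus $A\cup Z$, is a subgraph of $\tor{(G-A)}U$, which can be drawn in $\Sigma$.
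\end{proof}

\subsection{The combinatorial lower bound}

\begin{lemma}\label{lower}
For every $k$ there is a graph $Q\in\mathcal S$ with $\pga(Q)>k$.
\end{lemma}

\begin{proof}
Let $m=5(2k+1)$. Take the grid with $m$ rows and $m^2$ columns. Add vertices $y_1,\dots,y_m$, and join $y_i$ to the $i$th block of $m$ consecutive vertices of the first row. Any two of the $y_i$ are joined by $m$ internally disjoint paths.

Split the $y_i$ into $2k+1$ groups of five consecutive vertices. In each group, numbered $1,\dots,5$, add the edges $12,23,34,45,24,14,25$. The resulting graph $Q$ has an outer drawing, in which only the edges $14$ and $25$ of each group cross. So $Q\in\mathcal S$ by Lemma~\ref{outer}. Joining the pairs $13$ and $35$ along the first row, and $15$ along the second, gives $2k+1$ disjoint subdivisions of $K_5$ whose branch vertices are the $y_i$.

Suppose that a tree decomposition shows $\pga(Q)\le k$. No torso contains $2k+1$ disjoint non-planar subgraphs, because $k+1$ of them would avoid the apex set, and Euler genus is additive over components \cite{MT}. Adhesion sets are cliques of the torsos, so they have fewer than $m$ vertices. Hence any two of the $y_i$ share a bag. By the Helly property of subtrees, one bag contains them all. The traces of the subdivided edges give $2k+1$ disjoint subdivisions of $K_5$ in its torso, a contradiction.
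\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivalence}]
Theorem~\ref{structure}, with $H=\mathscr S_{\mathsf p(G)+1}$, bounds $\pga$ in terms of $\mathsf p$. Conversely, $\pga$ is minor-monotone, since performing a deletion or contraction in all bags replaces each torso by a minor of it. So if $\pga(G)\le k$, then $G$ excludes the graph $Q$ of Lemma~\ref{lower}, and with it every sufficiently large $\mathscr S_t$.
\end{proof}

\section{Algorithmic consequences}\label{algo}

\subsection{Divide and conquer for the generating function}

For a graph with rational edge weights, let $\pmw(G)$ be the sum, over all perfect matchings, of the product of the weights of their edges.

\begin{proposition}[\cite{Moh,GL,Tes}]\label{genus}
For fixed $g$, one can decide in polynomial time whether a graph $G$ has Euler genus at most $g$ and, if it has, compute $\pmw(G)$ for any rational weights.
\end{proposition}

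\begin{theorem}\label{count}
For every $H\in\mathcal S$, one can compute $\pmw(G)$ in polynomial time on $H$-minor-free graphs with rational edge weights.
\end{theorem}

By interpolation, this also gives the generating function $\sum_M x^{\mathbf w(M)}$ of the perfect matchings, for polynomially bounded integer weights $\mathbf w$.

From now on $n=|V(G)|$ and $Z=V(G)$, so a light subgraph is one with at most $n/2$ vertices. We first show that a core can be found greedily. See \cite{Gro} for related uniqueness results on separations of order three.

\begin{lemma}\label{find}
Fix $a$ and $g$. Suppose that $G-A$ has a $\Sigma$-core with light flaps, for some $A$ with $|A|\le a$ and some $\Sigma$ of Euler genus at most $g$. Then such a set and core, with $|A|\le a+6$, can be found in polynomial time.
\end{lemma}

\begin{proof}
Try every set $A$ of at most $a+6$ vertices. Start with $W=V(G)\setminus A$. While there are a set $Y\subseteq W$ with $|Y|\le3$ and a light component $K$ of $G-A-Y$ that meets $W$, remove $V(K)$ from $W$. The flaps of $W$ in $G-A$ stay light and have at most three neighbors. At the end, identify the flaps with equal neighborhoods and test the genus of the quotient.

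If a balanced set is tried, we end with $W=\emptyset$ and succeed. Suppose that none is, and consider the set $A$ of the hypothesis. We show that $W$ always contains a $\Sigma$-core $U$ with light flaps. When the procedure stops, no flap of $U$ can meet $W$, so $W=U$ and the test succeeds.

Consider a step that removes $K$, and let $N\subseteq Y$ be the neighborhood of $K$ in $G-A$. We may assume that $K$ meets $U$. We change $U$ in three moves, each of which keeps the quotient drawn in $\Sigma$.
\begin{enumerate}[label=(\roman*)]
\item Contract $K$, edge by edge, into one of its core vertices $v$. Absorbing a core vertex is a contraction in the quotient. Absorbing a vertex of a cell only adds edges between neighbors of that cell.
\item Whenever $x\in N$ is the only vertex of $N$ in its cell $c$, move $x$ into the core. In the quotient, $x$ subdivides the edge $vc$ and replaces $v$ as a neighbor of $c$. Its edges to the other neighbors of $c$ are drawn alongside the star.
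\item Now at most one cell $c$ meets $N$; put $c=\emptyset$ if none does. Remove $v$ from the core and make $K\cup c$ one cell. It has at most three neighbors, and in the quotient we have at most contracted the edge $vc$.
\end{enumerate}
The new core lies in $(U\setminus V(K))\cup N\subseteq W\setminus V(K)$. Its flaps outside $K\cup c$ lie within former flaps, so they are light. Suppose that a flap in $K\cup c$ is heavy. Delete $A$, $N$, and the at most three neighbors of the former cell containing $c$. Each remaining component lies in $K$, lies in a former flap, or avoids the heavy flap. So we have a balanced set of at most $a+6$ vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Take $a$ as in the proof of Theorem~\ref{structure}, and put $d=a+9$. If $n\le4d$, use brute force. Otherwise, find $A$ and a $\Sigma$-core $U$ by Theorem~\ref{local} and Lemma~\ref{find}. Every flap $K$ has at most $d$ neighbors in $G$. For each $S\subseteq N_G(K)$, compute recursively
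\[
f_K(S)=\pmw\big(G[V(K)\cup S]-E(G[S])\big).
\]
These graphs are subgraphs of $G$. They have at most $3n/4$ vertices each, and at most $2^d(d+1)n$ in total. So the recursion has depth $O(\log n)$ and makes $n^{O(d)}$ calls.

To combine the values, specify for each vertex of $A$ either its partner in $A\cup U$, or an adjacent flap that contains its partner. The consistent choices partition the perfect matchings into at most $n^{|A|}$ classes. Fix one. Let $A_K$ be the part of $A$ sent to the flap $K$, and let $U'$ be $U$ without the specified partners. For a cell $c$, with neighborhood $N_c$ in $U'$, and for $S\subseteq N_c$, put
\[
f_c(S)=\sum\ \prod_{K\subseteq c}f_K(A_K\cup S_K).
\]
The sum is over the at most $n^3$ ways $(S_K)$ of sending each vertex of $S$ to an adjacent flap of $c$. All sets $S$ with $f_c(S)\neq0$ have sizes of the same parity.

If some $f_c$ is identically zero, the class contributes nothing. Otherwise, choose for each cell a set $S_c$ with $f_c(S_c)\ne0$, and replace the cell by the following gadget. For $x\in S_c$, add a new vertex $x'$ and an edge $xx'$ of weight $1$. For $x\in N_c\setminus S_c$, put $x'=x$. For each pair $\{x,y\}\subseteq N_c$, add an edge $x'y'$ of weight
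\[
f_c(S_c\mathbin\triangle\{x,y\})\,/\,f_c(S_c).
\]
Since $|N_c|\le3$, a matching of the gadget that covers all new vertices uses at most one edge $x'y'$, and is determined by that choice. Within $N_c$ it covers $S_c$ or $S_c\mathbin\triangle\{x,y\}$, respectively. These are all the sets $S$ of the right parity, and each is covered with weight $f_c(S)/f_c(S_c)$.

Let $G'$ be the union of $G[U']$ and the gadgets, where parallel edges are merged by adding their weights. The class contributes $\pmw(G')\prod_cf_c(S_c)$, multiplied by the weights of the specified edges. Each gadget can be drawn in place of the star of its cell, so $G'$ can be drawn in $\Sigma$ and Proposition~\ref{genus} applies. Every recursive call returns $\pmw$ of a subgraph of the input, so all numbers have polynomially many bits.
\end{proof}

\subsection{The complexity lower bound}

As in \cite{TW}, hardness comes from the reduction of Curticapean and Xia. We use it in the form that they record at the end of \cite[Section 3]{CX}.

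\begin{proposition}[\cite{CX}]\label{hard}
\PM\ is $\#\mathsf P$-hard on the graphs obtained from a plane graph by choosing disjoint blocks $x_1,x_2,x_3,x_4$ of consecutive vertices on the outer face, and adding the edges $x_1x_3$ and $x_2x_4$ for each block.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
If $\mathcal F$ has a member in $\mathcal S$, apply Theorem~\ref{count} with unit weights. Otherwise no graph of $\mathcal S$ has a minor in $\mathcal F$. The graphs of Proposition~\ref{hard} have outer drawings, so they belong to $\mathcal S$ by Lemma~\ref{outer}. Hence \PM$(\mathcal F)$ is $\#\mathsf P$-hard, and it clearly lies in $\#\mathsf P$.
\end{proof}

\section{Conclusion}

The proof gives $\alpha(p)=O(p^{16}\lambda(p))$. The only exponential loss is thus the one in Proposition~\ref{lst}, and a polynomial bound there (see \cite{GSW}) makes $\alpha$ polynomial. Lemma~\ref{outer} also describes the border of tractability without grids: $\mathcal S$ consists exactly of the minors of graphs that can be drawn in the plane with all crossings on the outer face.

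\end{document}
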